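\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spec}{\mathrm{Spec}\,}
\newcommand{\spectwo}{\mathrm{Spec}_2}
\newcommand{\dom}{\mathrm{Dom}\,}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title[]{Generic second order spectra converge to the whole spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The second order spectra of a self-adjoint operator $M$ do not pollute and
they approximate its discrete eigenvalues, but they can miss the essential
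spectrum. We show that this failure is exceptional. Add to each basis vector
of an $n$-dimensional trial space a small random multiple of one further
vector. Then, with high probability, the distance from every real $x$ to the
second order spectrum is at most $C\log n$ times the least residual
$\|(M-x)u\|$ of a unit trial vector. Nothing is assumed about $M$. It follows
that the limiting set almost surely contains the whole spectrum, as soon as
the residuals decay faster than $1/\log n$. The logarithm is sharp in both
statements. We verify the decay condition for lattice, Schr\"odinger and Dirac
operators in every dimension, including many-body Schr\"odinger operators with
Coulomb interactions.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that we wish to compute the spectrum of a self-adjoint operator $M$,
bounded or not, on a complex Hilbert space $\CH$. To a trial space
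$\CL\subset\dom M$ of finite dimension, the quadratic method attaches the
matrix polynomial $Q_\CL(z)$ defined on $\CL$ by
\[
 \langle Q_\CL(z)u,v\rangle=\langle (M-z)u,(M-\bar z)v\rangle .
\]
The zeros of $\det Q_\CL$ form the second order spectrum $\spectwo(M|\CL)$,
introduced by Davies \cite{D}. The \emph{limiting set} $\Lambda$ of a sequence
of trial spaces $\CL_n$ consists of all limits of sequences
$z_n\in\spectwo(M|\CL_n)$. One hopes that $\Lambda\cap\R=\spec M$, and this
involves two separate properties.
\begin{itemize}
\item[-] \emph{Absence of pollution:} $\Lambda\cap\R\subseteq\spec M$. This
always holds. By \cite{S1,LS}, every $z\in\spectwo(M|\CL)$ satisfies
\begin{equation}\label{encl}
 [\Re z-|\Im z|,\Re z+|\Im z|]\cap\spec M\ne\varnothing .
\end{equation}
\item[-] \emph{Approximation:} $\spec M\subseteq\Lambda$. The question whether
this holds was raised by Shargorodsky in \cite{S1}.
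\end{itemize}

Boulton \cite{B1,B2} proved approximation for isolated eigenvalues of finite
multiplicity, and the rates were later refined in \cite{BS,St}. For the
essential spectrum, apart from special models, the only published positive
result that we know is in \cite[\S2.3]{BS}. It asks for a bounded operator and
for residuals which are super-exponentially small in $\dim\CL_n$. In the
opposite direction, Shargorodsky \cite{S2} constructed a bounded $M$ whose
spectrum is an interval and whose second order spectra shrink to one point. He
observed that nothing of the kind had been seen in computations, and asked
whether it can still happen when the growth of the dimension is restricted.

In this paper we show that approximation of the whole spectrum is the typical
behaviour, and we find the restriction on the dimension that it requires. For
real $x$ put
\[
 F_\CL(x):=\min_{u\in\CL,\ \|u\|=1}\|(M-x)u\|,\qquad
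 d_\CL(x):=\dist\big(x,\spectwo(M|\CL)\big).
\]
The residual $F_\CL$ is the function studied by Davies and Plum \cite{DP}.
Below $n=\dim\CL_n$ runs through an infinite set of positive integers, and the
spaces need not be nested. Our hypothesis is
\[
 \text{(R)}\qquad \inf_{x\in J}F_{\CL_n}(x)=o(1/\log n)\quad
 \text{\emph{for each open interval $J$ meeting $\spec M$.}}
\]
That is, the dimension is subexponential in the reciprocal of the residual.

We perturb a trial space $\CL$ in a single direction. Fix a unit vector
$\chi\in\dom M$ orthogonal to $\CL$. For $a\in\CL$, the \emph{tilt} of $\CL$
by $a$ is the space
\[
 \CL^a:=\{u+\langle u,a\rangle\chi\,:\,u\in\CL\}.
\]
It has the same dimension as $\CL$, and it is obtained by adding a multiple of
$\chi$ to each basis vector. Since it is again a trial space, \eqref{encl}
holds for every $a$.

\begin{theorem}\label{conv}
Assume (R). Let $\chi_n\in\dom M$ be unit vectors orthogonal to $\CL_n$, such
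that $\|M\chi_n\|=O(n^\kappa)$ for some $\kappa\ge0$. Fix $\gamma>\kappa$ and
let $a_n$ be uniformly distributed in the ball $\{\|a\|\le n^{-\gamma}\}$ of
$\CL_n$. Then, almost surely, the limiting set of the spaces $\CL_n^{a_n}$
satisfies
\[
 \Lambda\cap\R=\spec M .
\]
\end{theorem}

This is a consequence of the following estimate, which makes no assumption on
the operator or on the quality of the trial space.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let
$\dim\CL=n\ge1$ and $\delta,\varepsilon\in(0,1]$. Let $a$ be uniformly
distributed in a compact convex set $\Omega\subset\CL$ such that
$\{\|a\|\le\delta\}\subseteq\Omega\subseteq\{\|a\|\le1\}$. Then, with
probability at least $1-\varepsilon$,
\[
 F_{\CL^a}(x)\ \le\ d_{\CL^a}(x)\ \le\
 C\log\Big(\frac{2n}{\delta\varepsilon}\Big)\,F_{\CL^a}(x)
 \qquad\text{for all }x\in\R .
\]
\end{theorem}

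The first inequality is known and holds for all trial spaces. The second one
says that a typical second order spectrum detects every approximate
eigenvector in the trial space, as accurately as it possibly could up to a
logarithm. The size of the tilt enters only through $\log(1/\delta)$, so we
can take $\delta$ to be any negative power of $n$. Without the tilt, the
quotient $d_\CL/F_\CL$ can be of order $n$ and theorem~\ref{conv} is false.
With it, the logarithm is sharp in both theorems.

Spectra can already be computed with error control by evaluating $F_\CL$ on
finer and finer grids, see \cite{DP,CRH}. What is new here is that the roots
of one quadratic pencil suffice, whatever the nature of the spectrum. The
closest results that we know concern other problems. The passage from
quasimodes to nearby eigenvalues or resonances, with a polynomial loss, is the
subject of \cite{TZ,DS}. The effect of noise on non-normal matrices and
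operators is studied in \cite{DH,HS}. Shao \cite{Sh} randomizes the test space
of the Rayleigh-Ritz procedure in order to extract a simple eigenpair.
Colbrook and Marletta \cite{CM} prove that no spectrum is missed by the
dissipative barrier method. Our use of Jensen's formula follows the idea of
Offord's estimate for the zeros of random analytic functions, cf.\ \cite{So}.

In section~2 we bound the residual from below in terms of $Q_\CL(z)^{-1}$.
Section~3 contains the proofs of both theorems. There we also remove the
non-real limit points by a simple rule, and give a version for increasing
trial spaces. In section~4 an explicit example shows that the results are
sharp. In section~5 we verify (R) for the usual discretizations of lattice and
differential operators.

\section{Residuals and the size of the inverse}

In this section $\CL$ is fixed and we omit it from the notation. Let $A$ be
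the compression of $M$ to $\CL$. For $x\in\R$ and $z\in\C$,
\begin{equation}\label{exp}
 Q(z)=Q(x)-2(z-x)(A-x)+(z-x)^2 .
\end{equation}
Since $\langle Q(x)u,u\rangle=\|(M-x)u\|^2$, the matrix $Q(x)$ is
non-negative and its least eigenvalue is $F(x)^2$. Both $F$ and $d$ are
Lipschitz continuous with constant $1$. We begin with some elementary facts,
cf.\ \cite{S1,LS,BS}.

\begin{lemma}\label{elem}
Let $x\in\R$. Then $\dist(x,\spec M)\le F(x)$, $\dist(x,\spec A)\le F(x)$ and
$F(x)\le d(x)$. If $Q(z)$ is invertible, then
\[
 \|Q(z)^{-1}\|\ge\big(F(x)+|z-x|\big)^{-2}.
\]
\end{lemma}

\begin{proof}
The first two bounds follow from the spectral theorem and from
$\|(A-x)u\|\le\|(M-x)u\|$. Suppose that $Q(\xi+i\eta)u=0$ and $\|u\|=1$. Then
\[
 0=\|(M-\xi)u\|^2-\eta^2-2i\eta\langle(M-\xi)u,u\rangle .
\]
Hence $\|(M-\xi)u\|=|\eta|$ and $\langle(M-\xi)u,u\rangle=0$, whether or not
$\eta$ vanishes. Thus $\|(M-x)u\|=|\xi+i\eta-x|$, which gives $F(x)\le d(x)$.
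Finally, let $v$ be a unit vector with $Q(x)v=F(x)^2v$. Then
$\|(A-x)v\|\le F(x)$, and \eqref{exp} yields $\|Q(z)v\|\le(F(x)+|z-x|)^2$.
\end{proof}

The next lemma is the source of the logarithm. It shows that, if the residual
at $x$ is small but there is no second order spectrum nearby, then $Q(z)^{-1}$
must become exponentially large near $x$. The choice of $x_0$ in the proof is
the rescaling device of Zalcman \cite{Z}.

\begin{lemma}\label{bern}
Let $x\in\R$, $r>0$ and $L\ge1$. Suppose that $Q(z)$ is invertible and
$\|Q(z)^{-1}\|\le e^Lr^{-2}$ for all $|z-x|\le r$. Then $r\le600\,L\,F(x)$.
\end{lemma}

\begin{proof}
The function $F$ is positive on $[x-r,x+r]$. Let $x_0$ maximize
$(r-|y-x|)/F(y)$ on this interval, and put
\[
 F_0:=F(x_0),\qquad \rho:=\tfrac12(r-|x_0-x|),\qquad T:=\rho/F_0 .
\]
By maximality, $r/F(x)\le2T$ and
\[
 F(y)\ge F_0/2\qquad\text{for real $y$ with } |y-x_0|\le\rho .
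\]
It is enough to show that $T\le300L$, so we may assume that $T\ge12$. In
particular $F_0\le r$.

Let $v$ be a unit vector with $Q(x_0)v=F_0^2v$, and let
\[
 h(\xi):=F_0^2\,\langle Q(x_0+\rho\xi)^{-1}v,v\rangle .
\]
This function is holomorphic and bounded by $e^L$ for $|\xi|\le2$. Moreover
$h(0)=1$ and $0<h\le4$ on $[-1,1]$. We claim that
\begin{equation}\label{peak}
 h(\xi)\le 9\,(T\xi)^{-2},\qquad 0<\xi\le1 .
\end{equation}
Indeed, let $y=x_0+\rho\xi$ and $u=Q(y)^{-1}v$, so that
$\langle u,v\rangle=\|(M-y)u\|^2$. Then
\begin{align*}
 (y-x_0)\|(M-y)u\|^2&=\langle u,(M-x_0)v\rangle-\langle(M-y)u,v\rangle\\
 &\le F_0\|u\|+\|(M-y)u\|\le3\|(M-y)u\| ,
\end{align*}
where we used $F(y)\ge F_0/2$ in the last step. Thus
$\langle u,v\rangle\le9(\rho\xi)^{-2}$, which is \eqref{peak}.

Let $P$ be the Taylor polynomial of $h$ at $0$ of degree
$N=\lceil L/\log2\rceil+3\le6L$. By Cauchy's estimates,
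$|h-P|\le e^L2^{-N}\le1/8$ on $[-1,1]$. Bernstein's inequality
\[
 |P'(\xi)|\le N(1-\xi^2)^{-1/2}\max_{[-1,1]}|P|
\]
therefore gives $|P'|\le5N$ on $[0,1/2]$. But $P(0)=1$, while $P(6/T)\le3/8$
by \eqref{peak}. Hence $5/8\le30N/T$, and so $T\le48N\le288L$.
\end{proof}

We shall also need a standard consequence of the Poisson formula. If $W\ge0$
is subharmonic in $|z-x|<r$, and its mean on each circle $|z-x|=s<r$ is at
most $K$, then
\begin{equation}\label{pois}
 W(z)\le3K\qquad\text{for }|z-x|\le r/2 .
\end{equation}

\section{Proof of theorems \ref{conv} and \ref{main}}

Assume the hypotheses of theorem~\ref{main}. Put $\CK:=\CL\oplus\C\chi$ and
$Q:=Q_\CK$. We write $Q_a$, $F_a$ and $d_a$ for the objects attached to
$\CL^a$. This space is the orthogonal complement in $\CK$ of the unit vector
\[
 w_a:=(\chi-a)/\|\chi-a\| ,
\]
and $Q_a(z)$ is the compression of $Q(z)$ to it. Let $S(z)$ be the adjugate
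matrix of $Q(z)$, so that $S(z)Q(z)=\det Q(z)\,I$. It is a polynomial with
leading term $z^{2n}I$, and it does not depend on $a$. By Cramer's rule,
\[
 \det Q_a(z)=\langle S(z)w_a,w_a\rangle .
\]
Away from the finitely many zeros of $S$, define
\[
 U_a(z):=\log\frac{\|S(z)\|}{|\det Q_a(z)|}\ \in[0,\infty].
\]
This function is subharmonic outside $\spectwo(M|\CL^a)$.

The plan of the proof is as follows. A random matrix element of $S(z)$ is
rarely much smaller than $\|S(z)\|$, so $U_a(z)$ is typically of order
$\log(n/\delta)$. In a disc which is free of second order spectrum, Jensen's
formula makes this bound uniform in $z$. We deduce that $Q_a(z)^{-1}$ is only
polynomially large there, and then lemma~\ref{bern} shows that the disc must
be small.

The integration along rays in the first step is taken from Brudnyi and
Ganzburg \cite{BG}.

\begin{lemma}\label{small}
If $S(z)\ne0$, then $\mathbb{E}\,e^{U_a(z)/4}\le15\sqrt{n/\delta}$.
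\end{lemma}

\begin{proof}
Write $S=S(z)$, $q(a)=\langle S(\chi-a),\chi-a\rangle$ and
$\mu=\max_\Omega|q|$. If $u\in\CL$ is a unit vector and $|\zeta|=\delta$, then
\[
 q(\zeta u)=\langle S\chi,\chi\rangle+\delta^2\langle Su,u\rangle
 -\zeta\langle Su,\chi\rangle-\bar\zeta\langle S\chi,u\rangle .
\]
The Fourier coefficients of this function of $\zeta$ are bounded by $\mu$, and
so is $q(0)=\langle S\chi,\chi\rangle$. Hence $|\langle Su,\chi\rangle|$ and
$|\langle S\chi,u\rangle|$ are at most $\mu/\delta$, and
$|\langle Su,u\rangle|\le2\mu/\delta^2$. The numerical radius of $S$ is then
at most $3\mu/\delta^2$, so $\|S\|\le6\mu/\delta^2$. Since
$\|\chi-a\|^2\le2$,
\begin{equation}\label{Uq}
 e^{U_a(z)}\le\frac{12\mu}{\delta^2|q(a)|}.
\end{equation}

Choose $a_0\in\Omega$ with $|q(a_0)|=\mu$. Each ray from $a_0$ meets $\Omega$
in a segment $\{a_0+sb:0\le s\le1\}$, on which
\[
 q(a_0+sb)=q(a_0)(1-\alpha s)(1-\beta s)
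\]
for some $\alpha,\beta\in\C$. The set $\{s\in[0,1]:|1-\alpha s|\le\tau\}$ has
length at most $4\tau$. This is trivial for $\tau>1/2$. Otherwise the set is
empty unless $|\alpha|\ge1/2$, and its length is at most $2\tau/|\alpha|$.
Consequently $|q|\le t\mu$ for a set of $s$ of length at most $8\sqrt t$.
Given the ray on which $a$ lies, $s$ has density $2ns^{2n-1}\le2n$. Therefore
\[
 \mathbb{P}\big(|q(a)|\le t\mu\big)\le16n\sqrt t,\qquad t>0 .
\]
By \eqref{Uq},
$\mathbb{P}(e^{U_a(z)/4}>\tau)\le\min\{1,56n/(\delta\tau^2)\}$. Integration
over $\tau>0$ gives the lemma.
\end{proof}

The distance $d_a(x)$ is random and it has no a priori scale. The next lemma
avoids a union bound over all possible radii.

\begin{lemma}\label{jens}
Fix $x\in\R$ and $m>0$. With probability at least
$1-30\sqrt{n/\delta}\,e^{-m/4}$, either $d_a(x)=0$, or
\begin{equation}\label{Ub}
 U_a(z)\le6m\qquad\text{for all }|z-x|\le d_a(x)/2 .
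\end{equation}
\end{lemma}

\begin{proof}
If $S(x)=0$, then $d_a(x)=0$ for all $a$. Suppose that $S(x)\ne0$. Denote by
$[W]_r$ the mean of $W$ on the circle $|z-x|=r$, and put
\[
 \Phi(r):=[\log\|S\|]_r-\log\|S(x)\| .
\]
As $\log\|S\|$ is subharmonic, $\Phi$ is continuous and non-decreasing.
Furthermore $\Phi(0+)=0$ and $\Phi(r)\to\infty$ as $r\to\infty$. Choose $r_*$
with $\Phi(r_*)=m$. This radius does not depend on $a$.

By convexity of the exponential and Fubini's theorem, the bound in
lemma~\ref{small} also holds for $\mathbb{E}\exp([U_a]_{r_*}/4)$. By Markov's
inequality,
\[
 U_a(x)<m\qquad\text{and}\qquad[U_a]_{r_*}<m
\]
with the stated probability. Suppose that both inequalities hold. Then
$d_a(x)>0$. Since $\log|\det Q_a|$ is harmonic in $|z-x|<d_a(x)$,
\[
 [U_a]_r=U_a(x)+\Phi(r),\qquad 0<r<d_a(x).
\]
This identity cannot hold at $r=r_*$, because $U_a(x)\ge0$. Hence
$d_a(x)\le r_*$, and so $[U_a]_r\le2m$ for all $r<d_a(x)$. Now apply
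\eqref{pois}.
\end{proof}

\begin{lemma}\label{inv}
Let $x\in\R$ and $m\ge6\log(16n)$. If $d:=d_a(x)>0$ and \eqref{Ub} holds, then
\[
 \|Q_a(z)^{-1}\|\le e^{38m}d^{-2}\qquad\text{for }|z-x|\le d/8 .
\]
\end{lemma}

\begin{proof}
Write $w=w_a$ and $f=\det Q_a/\det Q$. Let $|z-x|\le d/2$ be such that $Q(z)$
is invertible, which excludes only finitely many points. At such a point,
\[
 f=\langle Q^{-1}w,w\rangle\ne0,\qquad \|Q^{-1}\|=|f|\,e^{U_a}.
\]
For $u\in\CL^a$ we have
\[
 Q_a^{-1}u=Q^{-1}u-f^{-1}\langle Q^{-1}u,w\rangle\,Q^{-1}w ,
\]
because the right hand side is orthogonal to $w$ and its image under $Q$
differs from $u$ by a multiple of $w$. Therefore
\begin{equation}\label{Qf}
 \|Q_a^{-1}\|\le\|Q^{-1}\|(1+e^{U_a})\le2e^{12m}|f| .
\end{equation}

We now find a point where $f$ is not too large. The compression of $M$ to
$\CK$ has at most $n+1$ eigenvalues. So there is a real $y$ with
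$|y-x|\le d/16$ whose distance to all of them is at least $d/(16(n+1))$. By
lemma~\ref{elem}, this number is a lower bound for $F_\CK(y)$, and hence
\begin{equation}\label{fy}
 |f(y)|\le F_\CK(y)^{-2}\le256(n+1)^2d^{-2}.
\end{equation}

In the disc $|z-x|<d$ the function $1/f$ is holomorphic, so $\log|f|$ is
superharmonic. In the same disc,
\[
 W(z):=\log\big(4d^2\|Q_a(z)^{-1}\|\big)
\]
is subharmonic. It is also non-negative, by lemma~\ref{elem} and
$F_a(x)\le d$. The circles $|z-y|=s<3d/8$ lie in $|z-x|\le d/2$. By
\eqref{Qf} and \eqref{fy}, the mean of $W$ on each of them is at most
\[
 12m+\log\big(2048(n+1)^2\big)\le12m+4\log(16n)\le38m/3 .
\]
By \eqref{pois}, $W\le38m$ for $|z-y|\le3d/16$. This disc contains
$|z-x|\le d/8$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The first inequality is contained in lemma~\ref{elem}. For the second one, let
$x_1,\dots,x_{n+1}$ be the eigenvalues of the compression of $M$ to $\CK$.
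They do not depend on $a$. Put $m=6\log(16n/(\delta\varepsilon))$. Then
\[
 30(n+1)\sqrt{n/\delta}\,e^{-m/4}\le\varepsilon ,
\]
so the conclusion of lemma~\ref{jens} holds at all the $x_j$ with probability
at least $1-\varepsilon$. Suppose that it does. If $d_a(x_j)>0$,
lemma~\ref{inv} allows us to apply lemma~\ref{bern} to $\CL^a$, with
$r=d_a(x_j)/8$ and $L=38m$. So in any case
\[
 d_a(x_j)\le K F_a(x_j),\qquad K:=2\cdot10^5\,m .
\]
Now let $x\in\R$ be arbitrary. By lemma~\ref{elem} there is $j$ such that
$|x-x_j|\le F_\CK(x)\le F_a(x)$. The Lipschitz continuity of $F_a$ and $d_a$
gives
\[
 d_a(x)\le F_a(x)+KF_a(x_j)\le(2K+1)F_a(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{conv}]
Since $\|u+\langle u,a\rangle\chi\|\ge\|u\|$ for $u\in\CL$,
\begin{equation}\label{Fa}
 F_{\CL^a}(x)\le F_\CL(x)+\|a\|\,\|(M-x)\chi\| .
\end{equation}
Write $d_n$ for the distance function of $\CL_n^{a_n}$. We apply
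theorem~\ref{main} with $\delta=n^{-\gamma}$ and $\varepsilon=n^{-2}$, and use
the Borel-Cantelli lemma. No independence of the $a_n$ is needed. Almost
surely, for all large $n$ and all real $x$,
\[
 d_n(x)\le C(\gamma+3)\log(2n)\,
 \big(F_{\CL_n}(x)+n^{-\gamma}\|(M-x)\chi_n\|\big).
\]
Let $\lambda\in\spec M$ and let $J\ni\lambda$ be a bounded open interval. By
(R) and $\gamma>\kappa$, we get $\inf_Jd_n\to0$. Thus $\limsup d_n(\lambda)$
does not exceed the length of $J$. As $J$ is arbitrary, $\lambda\in\Lambda$.
The inclusion $\Lambda\cap\R\subseteq\spec M$ follows from \eqref{encl}.
\end{proof}

The set $\Lambda$ may contain non-real points, see \cite[\S4]{B1}. They can be
discarded without knowing anything about $M$. Call a point $z$ of
$Z_n:=\spectwo(M|\CL_n^{a_n})$ \emph{redundant} if there is $z'\in Z_n$ with
\[
 |\Im z'|<|\Im z|/2\qquad\text{and}\qquad|\Re z'-\Re z|\le2|\Im z| .
\]
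Let $Z_n^\circ$ be the set of the remaining points.

\begin{corollary}
Under the hypotheses of theorem~\ref{conv}, the following holds almost surely.
Every point of $\spec M$ is the limit of a sequence $z_n\in Z_n^\circ$, and
every accumulation point of a sequence $z_n\in Z_n^\circ$ lies in $\spec M$.
If $M$ is bounded, $Z_n^\circ\to\spec M$ in the Hausdorff metric.
\end{corollary}

\begin{proof}
Start at $z\in Z_n$ and pass repeatedly from $z$ to $z'$. We stop at a point
of $Z_n^\circ$ whose distance to $\Re z$ is at most $5|\Im z|$. So the first
claim follows from theorem~\ref{conv}.

Let $z_n\in Z_n^\circ$ converge to $z$ along a subsequence. By \eqref{encl}
there is $\lambda\in\spec M$ with $|\lambda-\Re z|\le|\Im z|$. If $z$ were not
real, the points of $Z_n$ which converge to $\lambda$ would make $z_n$
redundant for large $n$. Hence $z=\lambda$.

The proof of lemma~\ref{elem}, with $x=0$, shows that $|z|\le\|M\|$ on $Z_n$.
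The last claim therefore follows by compactness.
\end{proof}

The spaces in \cite{S2} are increasing, whereas the $\CL_n^{a_n}$ are not. We
can recover this property by perturbing the basis once and for all.

\begin{proposition}
Let $\{\phi_k\}_{k\ge1}\subset\dom M$ be an orthonormal basis of $\CH$ with
$\|M\phi_k\|=O(k^\kappa)$, $\kappa\ge0$. Suppose that the spans $\CL_n$ of its
first $n$ vectors satisfy (R). Let $\delta_k=ck^{-\gamma}$, where
$\gamma>\kappa+1$ and $c>0$ is so small that $\sum\delta_k\le1/2$. Let the
$a_k$ be independent and uniformly distributed in the balls of radius
$\delta_k$ of $\CL_{k-1}$, and put
\[
 G:=I+\sum_{k\ge2}\langle\,\cdot\,,a_k\rangle\phi_k .
\]
Then the spaces $G\CL_n\subset\dom M$ increase towards $\CH$, and almost
surely their limiting set satisfies $\Lambda\cap\R=\spec M$.
\end{proposition}

\begin{proof}
The first assertion follows from $\|G-I\|\le1/2$ and
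$\sum\delta_k\|M\phi_k\|<\infty$.

Fix $n$ and condition on all the $a_k$ with $k\ne n+1$. Let
$G_0:\CL_n\to G_0\CL_n$ be obtained from $G$ by deleting the term $k=n+1$.
Then $\chi=\phi_{n+1}$ is orthogonal to $G_0\CL_n$, and $G\CL_n$ is the tilt
of $G_0\CL_n$ by $(G_0^{-1})^*a_{n+1}$. This vector is uniformly distributed
in an ellipsoid lying between the balls of radii $2\delta_{n+1}/3$ and $1$. So
theorem~\ref{main} applies.

The compression of $G$ to $\CL_n$ has an inverse of norm at most $2$. Hence
for each unit $v\in\CL_n$ there is $u\in\CL_n$ with $\|u\|\le2$ and
$Gu=v+\sum_{k>n}\langle u,a_k\rangle\phi_k$. It follows that
\[
 F_{G\CL_n}(x)\le F_{\CL_n}(x)+O(n^{\kappa+1-\gamma})
\]
for $x$ in bounded sets. We conclude as in the proof of theorem~\ref{conv}.
\end{proof}

\section{An example with a small limiting set}

In this section we describe an unbounded operator whose second order spectra
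can be found explicitly, and we determine how large a tilt is needed in order
to move them. Here and below $\|u\|_M:=\|(M+i)u\|$ is the graph norm.

Let $\CH=L^2(\R)\oplus\ell^2(\N)$. Let $M$ act as multiplication by the
variable $t$ on the first summand and by $2$ on the second one, so that
$\spec M=\R$. Put
\[
 \zeta(t):=\frac{t-i}{t+i},\qquad
 \psi_j(t):=\frac{\zeta(t)^j}{\sqrt\pi\,(t+i)^2},\qquad j\in\Z .
\]
The functions $(t+i)\psi_j$ form an orthonormal basis of $L^2(\R)$, so the
$\psi_j$ are orthonormal for the graph norm. Given $1\le k<n$, let $\CL$ be
spanned by the $\psi_j$ with $-k/2<j\le k/2$ and by the first $n-k$ coordinate
vectors of $\ell^2(\N)$.

\begin{proposition}\label{ex}
We have $\spectwo(M|\CL)=\{i,-i,2\}$, and $F_\CL(x)=O(1/k)$ as $k\to\infty$
for each real $x$. If $0<\eta\le1$, then for all choices of $\chi$ and $a$
with $\|a\|\,\|\chi\|_M\le\eta$,
\begin{equation}\label{low}
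 d_{\CL^a}(0)\ge\min\Big\{\frac12,\ \frac1{3k}\log\frac1{5\eta(k+1)^2}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $q_z(u,v)=\langle(M-z)u,(M-\bar z)v\rangle$. We represent this form by
means of the graph inner product. On the second summand it is then the scalar
$(2-z)^2/5$. For $z\ne\pm i$ and $\omega=(z-i)/(z+i)$,
\[
 \frac{(t-z)^2}{1+t^2}=\frac{1+z^2}4\Big(2-\frac\zeta\omega
 -\frac\omega\zeta\Big).
\]
As $\zeta\psi_j=\psi_{j+1}$, the matrix of $q_z$ on the span of the $\psi_j$
is
\[
 \tfrac14(1+z^2)\,D^{-1}ED,\qquad D=\mathrm{diag}(\omega^j),
\]
where $E$ is the $k\times k$ tridiagonal matrix with entries $-1,2,-1$. Its
determinant is a non-zero multiple of $(1+z^2)^k$, which proves the first
claim.

The least eigenvalue of $E$ is $4\sin^2(\pi/(2k+2))\ge4/(k+1)^2$. For real $x$
the matrix $D$ is unitary. So there is a unit vector $u\in\CL$ with
\[
 \|(M-x)u\|=\beta\|u\|_M,\qquad
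 \beta=\sqrt{1+x^2}\,\sin\frac{\pi}{2k+2}.
\]
Since $\|u\|_M\le\|(M-x)u\|+\sqrt{1+x^2}$, the second claim follows.

Let $|z|\le r\le1/2$. Then $|\omega|^{\pm1}\le e^{3r}$ and $|1+z^2|\ge3/4$.
Thus the matrix of $q_z$ on $\CL$ has an inverse of norm at most
$\frac43(k+1)^2e^{3rk}$. We also have
$|q_z(u,v)|\le\frac54\|u\|_M\|v\|_M$ on $\dom M$, and
$\|\langle u,a\rangle\chi\|_M\le\eta\|u\|_M$. So the substitution
$u\mapsto u+\langle u,a\rangle\chi$ changes this matrix by at most
$\frac54(2\eta+\eta^2)\le\frac{15}4\eta$ in norm. It remains invertible when
$5\eta(k+1)^2e^{3rk}<1$, and this gives \eqref{low}.
\end{proof}

We now let $k$ depend on $n$. In each of the following cases the spaces
$\CL_n$ are increasing and their union is a core for $M$.

\emph{The tilt is necessary.} Take $k=\lfloor n/2\rfloor$. Then (R) holds with
rate $1/n$. Nevertheless the limiting set of the unperturbed spaces is
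$\{i,-i,2\}$, and $d_{\CL_n}(0)/F_{\CL_n}(0)\ge cn$ for some $c>0$.

\emph{The factor in theorem~\ref{main} is sharp.} Take
$k=\lfloor\sqrt n\rfloor$ and $\eta=n^{-2}$. By \eqref{Fa} and \eqref{low},
\[
 d_{\CL_n^a}(0)\ge c\log n\cdot F_{\CL_n^a}(0)
\]
for large $n$ and for all tilts with $\|a\|\,\|\chi\|_M\le\eta$.

\emph{The rate in (R) is sharp.} Take $k=\lfloor\log n\rfloor$. Then (R) holds
with $O(1/\log n)$ in place of $o(1/\log n)$. With $\chi_n$, $\kappa$ and
$\gamma$ as in theorem~\ref{conv}, we can apply \eqref{low} with
$\eta=O(n^{\kappa-\gamma})$. Hence the distance from $0\in\spec M$ to
$\Lambda$ is at least $\min\{1/2,(\gamma-\kappa)/3\}$, for every choice of
$\|a_n\|\le n^{-\gamma}$. In particular, no other probability distribution on
these balls would do better.

\section{The condition (R)}

To be useful, (R) has to be verified without any knowledge of the spectrum.
The following lemma reduces it to a property of the unitary group. It is
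enough that the trial spaces follow the evolution of a dense set of vectors,
with an error $o(1/\log n)$, for a time much longer than $\log n$. We write
$\dist_M$ for the distance in the graph norm.

\begin{lemma}\label{dyn}
Let $J$ be a bounded open interval and let $u\in\dom M$ satisfy
$\mathbf 1_J(M)u\ne0$. Suppose that $T_n\to\infty$, $\eta_n\to0$ and
\[
 \dist_M(e^{itM}u,\CL_n)\le\eta_n\qquad\text{for }|t|\le T_n .
\]
Then $\inf_JF_{\CL_n}=O(T_n^{-1}+\eta_n)$.
\end{lemma}

\begin{proof}
Fix a smooth function $h$ supported in $[-1,1]$ with $\|h\|_{L^2}=1$, and put
$h_n(t)=T_n^{-1/2}h(t/T_n)$. For real $x$ define
\[
 v_x:=\frac1{\sqrt{2\pi}}\int h_n(t)\,e^{it(M-x)}u\,\mathrm{d}t
 =\widehat{h}_n(x-M)u .
\]
Let $\Pi$ be the projection onto $\CL_n$ which is orthogonal for the graph
norm. The spectral theorem and Plancherel's theorem give
\[
 \int_\R\|(M-x)v_x\|^2\,\mathrm{d}x=\frac{\|h'\|_{L^2}^2\|u\|^2}{T_n^2},
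 \qquad
 \int_\R\|v_x-\Pi v_x\|_M^2\,\mathrm{d}x\le\eta_n^2 .
\]
Since $|\widehat h_n|^2$ is an approximate identity, Fatou's lemma gives
\[
 \liminf_{n\to\infty}\int_J\|v_x\|^2\,\mathrm{d}x\ge\|\mathbf 1_J(M)u\|^2>0 .
\]
Therefore the norm of $x\mapsto\Pi v_x$ in $L^2(J;\CH)$ is bounded below for
large $n$, while that of $x\mapsto(M-x)\Pi v_x$ is $O(T_n^{-1}+\eta_n)$. It
remains to note that $\|(M-x)\Pi v_x\|\ge F_{\CL_n}(x)\|\Pi v_x\|$.
\end{proof}

If $J$ meets $\spec M$, every dense set contains a vector with
$\mathbf 1_J(M)u\ne0$. Our first application covers all bounded self-adjoint
operators of finite range on $\Z^N$.

\begin{proposition}
Consider an infinite, connected, locally finite graph whose balls $B_R$ about
a fixed vertex satisfy $\log|B_R|=o(R)$. Let $M$ be a bounded self-adjoint
operator on its $\ell^2$ space, whose matrix entries vanish between vertices
at distance greater than some $\rho\ge1$. Then the spaces $\CL_n=\ell^2(B_R)$,
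$n=|B_R|$, satisfy (R), with $\inf_JF_{\CL_n}=O(1/R)$.
\end{proposition}

\begin{proof}
Let $u$ have finite support and let $l=\lfloor R/(2\rho)\rfloor$. For large
$R$ we have $M^ju\in\CL_n$ for all $j\le l$. By Taylor's formula,
\[
 \dist(e^{itM}u,\CL_n)\le\frac{(|t|\,\|M\|)^{l+1}}{(l+1)!}\,\|u\|
 \le2^{-l}\|u\|
\]
whenever $2e|t|\,\|M\|\le l$. Now apply lemma~\ref{dyn}.
\end{proof}

We turn to differential operators on $\R^N$. Let $M_0$ be either $-\Delta$, in
which case we put $\nu=2$, or a free Dirac operator, in which case we put
$\nu=1$. We denote by $H^s$ the Sobolev spaces.

\begin{theorem}\label{pde}
Let $M=M_0+V$, where $V$ is multiplication by a function with real or
Hermitian matrix values. Suppose that $V$ is $M_0$-bounded with relative bound
less than $1$, and that $V:H^\nu\to H^s$ is bounded for some $s\in(0,1]$.
Suppose that the spaces $\CL_n\subset H^\nu$ satisfy
\begin{equation}\label{jack}
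 \dist_{H^\nu}(v,\CL_n)\le cn^{-\alpha}R^l\|v\|_{H^l}
\end{equation}
for all $R\ge1$ and all smooth $v$ supported in $\{|x|\le R\}$, where
$c,\alpha>0$ and $l\ge\nu$ are constants. Then (R) holds, with
$\inf_JF_{\CL_n}=O(n^{-\beta})$ for some $\beta>0$.
\end{theorem}

\begin{proof}
By the Kato-Rellich theorem, $\dom M=H^\nu$ with equivalent norms. Let
$u=(M+i)^{-2}u_0$, where $u_0\in L^2$ has compact support. Such vectors are
dense. Put $u_t=e^{itM}u$. Both $u_t$ and $Mu_t$ are bounded in $H^\nu$
uniformly in $t$. Hence $M_0u_t=Mu_t-Vu_t$ is bounded in $H^s$, and so $u_t$
is bounded in $H^{\nu+s}$.

Next we use a standard propagation estimate, cf.\ \cite{RS}. Let $\theta$ be
smooth, equal to $0$ for $|x|\le1/2$ and to $1$ for $|x|\ge1$, and put
$\theta_R=\theta(\cdot/R)$ for $R\geq1$. The commutator
$[M,\theta_R]=[M_0,\theta_R]$ has norm $O(1/R)$ from $H^\nu$ to $L^2$. Thus
$[(M+i)^{-1},\theta_R]$ has norm $O(1/R)$ on $L^2$. As $\theta_Ru_0=0$ for
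large $R$, we get $\|\theta_Ru\|=O(1/R)$. Moreover
\[
 \frac{\mathrm{d}}{\mathrm{d}t}\,e^{-itM}\theta_Ru_t
 =-ie^{-itM}[M,\theta_R]u_t ,
\]
so $\|\theta_Ru_t\|=O(R^{-1/2})$ for $|t|\le R^{1/2}$. Interpolation between
$L^2$ and $H^{\nu+s}$ gives $\|\theta_Ru_t\|_{H^\nu}=O(R^{-s/6})$ for these
$t$, because $\nu+s\le3$.

Let $v_t$ be the mollification of $(1-\theta_R)u_t$ at scale $1/R$. It is
supported in $\{|x|\le2R\}$, and
\[
 \|v_t-(1-\theta_R)u_t\|_{H^\nu}=O(R^{-s}),\qquad \|v_t\|_{H^l}=O(R^l).
\]
By \eqref{jack},
\[
 \dist_M(u_t,\CL_n)=O\big(R^{-s/6}+n^{-\alpha}R^{2l}\big),
 \qquad|t|\le R^{1/2}.
\]
We choose $R=n^{\alpha/(4l)}$ and apply lemma~\ref{dyn}.
\end{proof}

The usual trial spaces satisfy \eqref{jack}, and they come with a suitable
$\chi_n$. Let $\CL_n$ be spanned by the first $n$ eigenfunctions of
$X=-\Delta+|x|^2$, as in \cite[\S5]{B1}, and let $P_n$ be the orthogonal
projection onto it. The $n$-th eigenvalue of $X$ is of order $n^{1/N}$, so
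\[
 \|v-P_nv\|_{H^2}\le c_1\|X(v-P_nv)\|\le c_2n^{-1/N}\|X^2v\|
 \le c_3n^{-1/N}R^4\|v\|_{H^4}.
\]
For $\chi_n$ we take the next eigenfunction, with $\kappa=1/N$. Alternatively,
let $\CL_n$ be spanned by the tensor product cubic B-splines of mesh size
$1/j$ which are supported in $[-j,j]^N$, so that $n$ is of order $j^{2N}$.
Then \eqref{jack} holds with $l=4$ and $\alpha=1/N$. This is the standard
spline estimate if $R\le j/2$, and it is trivial otherwise. Here $\chi_n$ can
be a translate of a fixed smooth bump function, with $\kappa=0$.

The hypothesis on $V$ holds for all bounded, uniformly H\"older continuous
potentials, with no decay or periodicity. For $M_0=-\Delta$ it also holds for
the Coulomb potentials of atoms and molecules. Indeed, these are sums of
multiples of $|y|^{-1}$, where $y\in\R^3$ is a relative position, and they
have relative bound $0$. By a smooth partition of unity, write
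$|y|^{-1}=\sum_{j\ge0}V_j$, where $V_0$ is bounded and Lipschitz, and $V_j$ is
supported where $|y|$ is of order $2^{-j}$ for $j\ge1$. For $j\ge1$, the
Sobolev inequality in the variable $y$ and the product rule give
\[
 \|V_ju\|\le c\,2^{-j/2}\|u\|_{H^2},\qquad
 \|V_ju\|_{H^1}\le c\,4^j\|u\|_{H^2}.
\]
By interpolation, the series converges in the norm of operators from $H^2$ to
$H^s$ when $s<1/5$. In all these cases, theorem~\ref{conv} shows that the
second order spectra of the tilted spaces almost surely approximate every
point of the spectrum.

\begin{thebibliography}{99}

\bibitem{B1} L.~Boulton, \emph{Limiting set of second order spectra},
Math. Comp. 75 (2006), 1367--1382; arXiv:math/0306404.

\bibitem{B2} L.~Boulton, \emph{Non-variational approximation of discrete
eigenvalues of self-adjoint operators}, IMA J. Numer. Anal. 27 (2007),
102--121.

\bibitem{BS} L.~Boulton and M.~Strauss, \emph{On the convergence of
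second-order spectra and multiplicity}, Proc. R. Soc. A 467 (2011), 264--284;
arXiv:1005.0774.

\bibitem{BG} Yu.~A.~Brudnyi and M.~I.~Ganzburg, \emph{On an extremal problem
for polynomials in $n$ variables}, Math. USSR Izv. 7 (1973), 345--356.

\bibitem{CM} M.~J.~Colbrook and M.~Marletta, \emph{No spectral invisibility
for dissipative barrier truncations in any dimension}, arXiv:2607.22120.

\bibitem{CRH} M.~J.~Colbrook, B.~Roman and A.~C.~Hansen, \emph{How to compute
spectra with error control}, Phys. Rev. Lett. 122 (2019), 250201.

\bibitem{D} E.~B.~Davies, \emph{Spectral enclosures and complex resonances for
general self-adjoint operators}, LMS J. Comput. Math. 1 (1998), 42--74.

\bibitem{DH} E.~B.~Davies and M.~Hager, \emph{Perturbations of Jordan
matrices}, J. Approx. Theory 156 (2009), 82--94.

\bibitem{DP} E.~B.~Davies and M.~Plum, \emph{Spectral pollution}, IMA J.
Numer. Anal. 24 (2004), 417--438.

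\bibitem{DS} E.~B.~Davies and B.~Simon, \emph{Eigenvalue estimates for
non-normal matrices and the zeros of random orthogonal polynomials on the unit
circle}, J. Approx. Theory 141 (2006), 189--213.

\bibitem{HS} M.~Hager and J.~Sj\"ostrand, \emph{Eigenvalue asymptotics for
randomly perturbed non-selfadjoint operators}, Math. Ann. 342 (2008),
177--243.

\bibitem{LS} M.~Levitin and E.~Shargorodsky, \emph{Spectral pollution and
second-order relative spectra for self-adjoint operators}, IMA J. Numer. Anal.
24 (2004), 393--416.

\bibitem{RS} C.~Radin and B.~Simon, \emph{Invariant domains for the
time-dependent Schr\"odinger equation}, J. Differential Equations 29 (1978),
289--296.

\bibitem{Sh} N.~Shao, \emph{Stabilizing the Rayleigh--Ritz procedure by
randomization}, arXiv:2604.01037.

\bibitem{S1} E.~Shargorodsky, \emph{Geometry of higher order relative spectra
and projection methods}, J. Operator Theory 44 (2000), 43--62.

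\bibitem{S2} E.~Shargorodsky, \emph{On the limit behaviour of second order
relative spectra of self-adjoint operators}, J. Spectr. Theory 3 (2013),
535--552.

\bibitem{So} M.~Sodin, \emph{Zeros of Gaussian analytic functions}, Math. Res.
Lett. 7 (2000), 371--381.

\bibitem{St} M.~Strauss, \emph{The second order spectrum and optimal
convergence}, Math. Comp. 82 (2013), 2305--2325.

\bibitem{TZ} S.-H.~Tang and M.~Zworski, \emph{From quasimodes to resonances},
Math. Res. Lett. 5 (1998), 261--272.

\bibitem{Z} L.~Zalcman, \emph{A heuristic principle in complex function
theory}, Amer. Math. Monthly 82 (1975), 813--817.

\end{thebibliography}

\end{document}
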